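\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=400pt,textheight=580pt,heightrounded]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-Dini domains with large singular sets]{A short construction of non-Dini domains with large singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kenig and Zhao showed that, for every non-Dini modulus of continuity, there is a planar $C^1$ domain with infinitely many boundary points at which the boundary has that modulus and harmonic measure has density zero. We give a short proof of their theorem. The boundary is written down directly, and the density is estimated by one application of the maximum principle to an explicit combination of Poisson kernels.
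\end{abstract}

\maketitle

\section{Introduction}

This note concerns a question in boundary unique continuation:
\begin{equation}\tag{Q}\label{Q}
\parbox{\dimexpr\linewidth-6em}{If a harmonic function $u\not\equiv 0$ in $D\subset\RR^d$ vanishes on an open piece of $\partial D$, on how large a part of that piece can $\nabla u$ vanish as well?}
\end{equation}
The set in question is known to have surface measure zero in $C^{1,1}$ domains (Lin \cite{Lin}), in convex domains (Adolfsson, Escauriaza and Kenig \cite{AEK}), in $C^1$-Dini domains (Adolfsson and Escauriaza \cite{AE}, Kukavica and Nystr\"om \cite{KN}), and in $C^1$ domains (Tolsa \cite{Tol}). In $C^1$-Dini domains, Kenig and Zhao \cite{KZ1} proved much more: the singular set $\{u=0=|\nabla u|\}$ has locally finite $\mathcal H^{d-2}$-measure, up to the open piece of the boundary.

In \cite{KZ2} they showed that the Dini condition cannot be dropped from this result. Without it the gradient need not exist at every boundary point, so they measure the normal derivative of the Green's function at $p\in\partial D$ by the density of harmonic measure on the surface balls $\Delta_r(p):=\partial D\cap B_r(p)$. Our purpose is to give a simple proof of their main theorem, which we state as follows.

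\begin{theorem}[\cite{KZ2}]\label{thm:main}
Let $\theta:\RR_+\to\RR_+$ be non-decreasing, with
\begin{equation}\label{cond:theta}
\lim_{r\to0+}\theta(r)=0\qquad\text{and}\qquad\int_0^1\frac{\theta(r)}{r}\,dr=+\infty.
\end{equation}
Then there are a function $\varphi\in C^1(\RR)$ and a bounded, countably infinite set $S\subset\RR$ with the following properties.
\begin{enumerate}
\item For every $a\in S$, the modulus of continuity of $\varphi'$ at $a$,
\[ \alpha(r):=\sup_{|x-a|\le r}|\varphi'(x)-\varphi'(a)|, \]
satisfies $\theta(r)\le\alpha(r)\le\theta(4r)$ for all $r>0$.
\item $\varphi$ is of class $C^2$, and in fact $C^\infty$, on $\RR\setminus\overline S$.
\item Let $\omega$ be the harmonic measure of $D:=\{(x,t)\in\RR^2:t>\varphi(x)\}$, with pole at any point of $D$ or at infinity. Then
\[ \lim_{r\to0}\frac{\omega(\Delta_r(p))}{r}=0\qquad\text{for every }p=(a,\varphi(a)),\ a\in S. \]
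\end{enumerate}
In particular, $\omega$ has density zero at infinitely many points of $\partial D$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item As in \cite{KZ2}, the products $D\times\RR^{d-2}$ give examples in $\RR^d$. Since harmonic measure is monotone in the domain, (3) also holds in any bounded subdomain of $D$ which agrees with $D$ near the graph of $\varphi$ over $\overline S$.
\item The domains of \cite{KZ2} have the further property of being convex, as pointed out in \cite{KZ3}. Ours are not, but Remark \ref{rem:convex} gives a convex variant in which (1) holds for small $r$.
\end{itemize}
\end{remarks}

The behavior at a single point is classical. Hopf's lemma fails in domains contained in a non-Dini paraboloid, see Widman \cite{Wid} and Safonov \cite{Saf}. Apushkinskaya and Nazarov \cite{AN} proved that it fails at every non-Dini point of a convex domain, for general non-divergence operators, by iterating an oscillation estimate over scales. Our Lemma \ref{lm:barrier} is a statement of the same type. It can also be derived from the Ahlfors--Beurling extremal length estimate \cite[Chapter IV]{GM}, and it is close to the integral tests for minimal thinness and for angular derivatives \cite{Beu,Dah,Gar}, where comparison with the Poisson kernel is a standard idea. We claim novelty only for the short argument, which uses none of these results. For Lipschitz domains, an example credited to Tolsa in \cite[Section 9]{Gal} has a zero-density set of dimension close to $1$.

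The proof in \cite{KZ2} prescribes the argument of the derivative of a conformal map onto $D$. It then has to estimate a series of Hilbert transforms and their Poisson integrals, and to recover the geometry of $\partial D$ from the map. We prescribe $\varphi$ itself, so that (1) and (2) can be read off from its formula. We also arrange that $D$ lies in the upper half plane and touches the real axis at each point of $S$. At such a point, comparison with the Poisson kernel gives $\omega(\Delta_r)=O(r)$. To improve this to $o(r)$, we add a large mass at the pole of the kernel and subtract the same mass, spread along the axis under the graph. The two nearly cancel away from the point, and the failure of the Dini condition lets the mass be arbitrarily large while the resulting function stays non-negative in $D$.

Section \ref{sec:prelim} fixes notation. The comparison just described is carried out in Section \ref{sec:barrier}, and the domain is constructed in Section \ref{sec:C1}.

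\section{Preliminaries}\label{sec:prelim}

Let $D$ be the region above the graph of a continuous function, and let $\omega^X$ be its harmonic measure with pole at $X\in D$. We use the maximum principle in the following form, which is immediate from Perron's definition of $\omega^X$. If $w\ge0$ is continuous on $\overline D$ and harmonic in $D$, and $E\subset\partial D$ is a Borel set, then
\begin{equation}\label{eq:max}
\omega^X(E)\,\inf_E w\le w(X).
\end{equation}

For $s\in\RR$, the Poisson kernel
\[ P_s(x,t):=\frac{t}{(x-s)^2+t^2} \]
is harmonic in the upper half plane $\RR^2_+$. It satisfies $\int_\RR P_s(x,t)\,ds=\pi$ and
\begin{equation}\label{eq:identity}
P_0(x,t)-P_s(x,t)=P_0(x,t)\,\frac{s\,(s-2x)}{(x-s)^2+t^2}.
\end{equation}

As in \cite{KZ2}, we regularize $\theta$ by averaging. Fix $\eta\in C_c^\infty((2,4))$ with $\eta\ge0$ and $\int\eta=1$, and set
\[ \tilde\theta(r):=\int_2^4\theta(r\tau)\,\eta(\tau)\,d\tau=\frac1r\int_0^\infty\theta(s)\,\eta\Big(\frac sr\Big)\,ds. \]
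Then $\tilde\theta$ is non-decreasing and smooth on $(0,\infty)$, and
\begin{equation}\label{eq:tilde}
\theta(2r)\le\tilde\theta(r)\le\theta(4r).
\end{equation}

\section{Domains in the upper half plane}\label{sec:barrier}

\begin{lemma}\label{lm:barrier}
Let $\varphi:\RR\to[0,\infty)$ be continuous with $\varphi(0)=0$, and let $D=\{(x,t):t>\varphi(x)\}$. Suppose that, for some $\delta>0$ and some non-decreasing $\beta:\RR_+\to\RR_+$,
\[ \varphi(x)\ge x\,\beta(2x)\quad\text{for }0<x\le2\delta,\qquad\text{and}\qquad\int_0^\delta\frac{\beta(s)}{s}\,ds=+\infty. \]
Then $\omega^X(\Delta_r(0))/r\to0$ as $r\to0$, for every $X\in D$.
\end{lemma}

\begin{proof}
Let $M:=2\pi+4\beta(\delta)$. For $0<\epsilon<\delta$, consider the harmonic function in $\RR^2_+$
\[ v_\epsilon:=MP_0+\int_\epsilon^\delta(P_0-P_s)\,\frac{\beta(s)}{s}\,ds. \]
By \eqref{eq:identity},
\begin{equation}\label{eq:v}
v_\epsilon=(M+N_\epsilon)\,P_0,\qquad\text{where}\quad N_\epsilon(x,t):=\int_\epsilon^\delta\frac{s-2x}{(x-s)^2+t^2}\,\beta(s)\,ds.
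\end{equation}

We claim that $N_\epsilon\ge-M$ in $D$, so that $v_\epsilon\ge0$ there. The integrand is negative only where $s<2x$, so we may assume $x>0$, and we use $s-2x\ge-2x$. If $x\le2\delta$, then $t>\varphi(x)\ge x\beta(2x)$, and
\[ -N_\epsilon(x,t)\le2x\,\beta(2x)\int_\RR\frac{ds}{(x-s)^2+t^2}=\frac{2\pi x\,\beta(2x)}{t}\le2\pi. \]
If $x>2\delta$, then $x-s\ge x/2$ for all $s\le\delta$, and
\[ -N_\epsilon(x,t)\le\frac{2x\,\delta\,\beta(\delta)}{(x/2)^2}\le4\beta(\delta). \]
This proves the claim.

Now let $w(x,t):=v_\epsilon(x,t+r)$. Upward translation maps $\overline D$ into $D$, so $w$ is non-negative and continuous on $\overline D$, and harmonic in $D$. For $(x,t)\in\Delta_r(0)$ we have $t+r\ge r$ and $|(x,t+r)|\le2r$, hence $P_0(x,t+r)\ge1/(4r)$. Also, since $\epsilon>0$, the function $N_\epsilon$ is continuous near the origin, with
\[ N_\epsilon(0,0)=\int_\epsilon^\delta\frac{\beta(s)}{s}\,ds=:A_\epsilon. \]
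Thus \eqref{eq:v} gives $w\ge A_\epsilon/(4r)$ on $\Delta_r(0)$ for all small $r$. As $w(X)\to v_\epsilon(X)$ when $r\to0$, the maximum principle \eqref{eq:max} yields
\[ A_\epsilon\,\limsup_{r\to0}\frac{\omega^X(\Delta_r(0))}{r}\le4\,v_\epsilon(X). \]
Finally let $\epsilon\to0$. Then $A_\epsilon\to+\infty$, whereas $v_\epsilon(X)$ stays bounded, because at the fixed point $X\in\RR^2_+$ the integrand in \eqref{eq:v} is bounded for $s\in(0,\delta]$.
\end{proof}

\section{\texorpdfstring{$C^1$}{C1} domains}\label{sec:C1}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S:=\{4^{-k}:k\ge1\}$. Between consecutive points $a$ and $4a$ of $S$, the graph of $\dist(\cdot,S)$ is a tent with its corner at $5a/2$. Round off each such corner, by replacing $\dist(\cdot,S)$ on $[2a,3a]$ with its convolution with an even mollifier supported in $(-a/4,a/4)$. The resulting function $\rho$ is $1$-Lipschitz, vanishes on $\overline S$, and is positive and smooth on $\RR\setminus\overline S$. Moreover,
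\begin{equation}\label{eq:rho}
\rho(x)=|x|\quad\text{for }x\le0,\qquad\rho(a+x)=x\quad\text{for }a\in S,\ 0\le x\le a.
\end{equation}
Define
\[ \varphi(x):=\int_0^{\rho(x)}\tilde\theta(s)\,ds. \]

On $\RR\setminus\overline S$ the function $\varphi$ is smooth, with $\varphi'=\tilde\theta(\rho)\,\rho'$. This is (2). If $a\in\overline S$, then $\rho(x)\le|x-a|$. Hence $0\le\varphi(x)\le|x-a|\,\tilde\theta(|x-a|)$, so $\varphi'(a)=0$, and by \eqref{eq:tilde}
\[ |\varphi'(x)|\le\tilde\theta(|x-a|)\le\theta(4|x-a|)\qquad\text{for all }x\ne a. \]
This shows that $\varphi\in C^1(\RR)$, and gives the upper bound in (1).

For the lower bound, given $a\in S$ and $r>0$, take $x=a+r/2$ if $r\le2a$, and $x=-r/2$ if $r>2a$. In both cases $|x-a|\le r$, while $\rho(x)=r/2$ and $|\rho'(x)|=1$ by \eqref{eq:rho}. Therefore $\alpha(r)\ge\tilde\theta(r/2)\ge\theta(r)$.

To prove (3), fix $a\in S$. We have $\varphi\ge0$ and $\varphi(a)=0$, and by \eqref{eq:rho}
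\[ \varphi(a+x)=\int_0^x\tilde\theta(s)\,ds\ge\frac x2\,\tilde\theta\Big(\frac x2\Big)\ge\frac x2\,\theta(x)\qquad\text{for }0<x\le a. \]
In view of \eqref{cond:theta}, Lemma \ref{lm:barrier} applies to $\varphi(a+\cdot)$ with $\delta=a/2$ and $\beta(s)=\frac12\theta(s/2)$. This gives (3) for every pole $X\in D$. The pole at infinity follows, since $\omega^\infty$ and $\omega^X$ are comparable on bounded sets: under the Riemann map $\RR^2_+\to D$ sending $i$ to $X$ and $\infty$ to $\infty$, they are the images of constant multiples of $ds$ and $ds/(1+s^2)$.
\end{proof}

\begin{remark}\label{rem:convex}
If (1) is required only for $r$ small depending on $a$, the same lemma gives a convex example which is flat outside a compact set. Choose $0<r_k<4^{-k}$ with $\tilde\theta(2r_k)\le2^{-k}$. Let $g_k$ be a non-decreasing function which vanishes on $(-\infty,0]$, is smooth on $(0,\infty)$, equals $\tilde\theta$ on $(0,r_k]$, and is a constant at most $2^{-k}$ on $[2r_k,\infty)$. Define $\varphi$ by $\varphi'(x)=\sum_{k\ge1}g_k(x-4^{-k})$. Then $\varphi$ is convex and $C^1$, with $0\le\varphi'\le1$. The terms of the sum vary on disjoint intervals, so (2) holds, and at $a=4^{-k}$ we have $\alpha(r)=\tilde\theta(r)$ for small $r$.

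For (3), move $(a,\varphi(a))$ to the origin and rotate its tangent to the horizontal. The boundary becomes the graph of a convex function $\psi\ge0$. For small $y>0$, the point with old abscissa $a+y$ has new abscissa $x\le2y$, and
\[ \psi'(x)=\frac{\varphi'(a+y)-\varphi'(a)}{1+\varphi'(a)\,\varphi'(a+y)}\ge\frac12\,\tilde\theta(y)\ge\frac12\,\theta(x). \]
So Lemma \ref{lm:barrier} applies to $\psi$ with $\beta(s)=\frac14\theta(s/4)$.
\end{remark}

\end{document}
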